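# Nonsmooth Nonconvex Optimization Is as Hard as Online Learning, with Tight Bounds for Matrix Optimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The online-to-nonconvex conversion (O2NC) turns a regret bound over a norm ball into a stationarity guarantee. It is the source of the nonsmooth guarantees for the matrix optimizers Pion and Leon. We prove a converse for every norm. On the $\ell_2$-powers of any finite-dimensional normed space, finding a $(\rho,\varepsilon)$-stationary point costs $\Delta/(\rho\varepsilon)$ times the number of rounds an optimal online learner needs to reach average regret of order $\varepsilon$. All constants are absolute, and the lower bound holds for arbitrary randomized algorithms with exact values and gradients. The only restriction is that $\Delta/(\rho\varepsilon)$ be at most exponential in $G^2/\varepsilon^2$, where $G$ is the Lipschitz constant. We show that this restriction cannot be weakened in general.

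For the operator norm on $m\times n$ matrices, $m\le n$, we prove lower bounds in the matrix space itself, including for square matrices. The stochastic complexity is $\Theta(mG^2\Delta/(\rho\varepsilon^3))$, and exact gradients do not improve it when $G^2/\varepsilon^2\le n/\log n$. Moreover, Leon's rate $\|\mathbf Q\|_*^2\Delta/(\rho\varepsilon^3)$ is optimal for every second-moment bound $\mathbf Q^2$.

## 1 Introduction

Spectral optimizers such as Muon [Jor24] measure steps in the operator norm and gradients in the nuclear norm. For smooth objectives the choice of norm does not affect the form of the guarantee, since steepest descent has the same dimension-free rate in every norm. For nonsmooth objectives, the available guarantees come from online learning and depend strongly on the norm [CMO23, JMMM26].

We study the following problem on a finite-dimensional normed space $E\ne\{0\}$ with dual norm $\|\cdot\|_*$. The notion of stationarity is that of [JMMM26].

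> **Nonsmooth Nonconvex Optimization.** An unknown $C^1$ function $f:E\to\mathbb R$ satisfies $\|\nabla f\|_*\le G$ and $f(0)-\inf f\le\Delta$. A query at $x$ returns $f(x)$ and $\nabla f(x)$.
>
> **Goal:** Output a *$(\rho,\varepsilon)$-stationary point*. This is a point $x$ for which some random $Y$ satisfies $\mathbb EY=x$, $\mathbb E\|Y-x\|\le\rho$ and $\|\mathbb E\nabla f(Y)\|_*\le\varepsilon$.

Let $\mathsf T(E)$ be the least number of queries with which a randomized algorithm succeeds with probability $2/3$ on every such $f$.

In online linear optimization, a learner picks $\|u_t\|\le1$ and an adversary replies with $\|g_t\|_*\le1$. Let $V_N(E)$ be the minimax value of the regret $\sum_{t\le N}\langle g_t,u_t\rangle+\|\sum_{t\le N}g_t\|_*$, and put

$$\mathsf N_E(\gamma)=\min\{N\ge1:V_N(E)\le\gamma N\},\qquad K=\frac{\Delta}{\rho\varepsilon}.$$

Throughout, $c$ and $C$ are positive absolute constants and $|\cdot|$ is the Euclidean norm. O2NC gives $\mathsf T(E)\le CK\,\mathsf N_E(c\varepsilon/G)$.

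This reduction appears wasteful. An optimizer faces one fixed function, can query it anywhere, and can reuse what it learns. O2NC instead pays for a new adversarial game in each of about $K$ epochs. This leads to our question: *is minimax regret the true cost of nonsmooth nonconvex optimization, or only the cost of one proof technique?*

**Contributions.** We show that it is the true cost, throughout the range

$$K\ge C,\qquad \log K\le c\,G^2/\varepsilon^2. \tag{1}$$

First, we prove a direct-sum theorem (Theorem 3.2). It combines hard instances of bounded amplitude, which we call *locks*, into one objective on which their costs add. It works in any norm and uses only polylogarithmically many additional dimensions.

Second, we turn a near-optimal adversary for the online game into a lock. Let $\ell_2^M(E)$ denote the $\ell_2$-sum of $M$ copies of $E$. For every $E$ we obtain (Theorem 4.2)

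$$cK\,\mathsf N_E(C\varepsilon/G)\ \le\ \sup_M\mathsf T(\ell_2^M(E))\ \le\ CK\,\mathsf N_E(c\varepsilon/G).$$

We also give an algorithm that beats this product when $K$ is very large (Theorem 4.3). It shows that the range (1) is best possible for a statement about all norms.

Third, we build locks that fit inside a matrix space of prescribed size. They show that a factor equal to the smaller matrix dimension is unavoidable in operator-norm geometry, and that Leon is optimal under its own assumption (Theorem 5.1).

## 2 Known Limits of the Conversion

Finite-time guarantees for Goldstein stationarity begin with [ZLJSJ20], and O2NC is due to [CMO23]. Jiang, Mhammedi, Mohri and Mokhtari [JMMM26] combine O2NC with adaptive learners on the operator-norm ball. When the stochastic gradients satisfy $\mathbb E[\mathbf G\mathbf G^\top]\preceq\mathbf Q^2$, their method Leon has leading complexity term $\|\mathbf Q\|_*^2\Delta/(\rho\varepsilon^3)$. Kovalev [Kov26] removes its dimension-dependent lower-order term. Li and Tsuchiya [LT26] apply the conversion to Muon with finitely many Newton–Schulz steps.

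The matching lower bounds we know of are Euclidean. The closest is that of Kornowski [Kor26], which treats exact gradients and zero-respecting algorithms in a dimension proportional to the number of queries.

| Source | Geometry | Oracle | Range | Lower bound |
|---|---|---|---|---|
| [CMO23] | Euclidean | stochastic | $K\lesssim G^2/\varepsilon^2$ | $KG^2/\varepsilon^2$ |
| [Kor26] | Euclidean | exact, zero-respecting | $K\lesssim G^2/\varepsilon^2$ | $KG^2/\varepsilon^2$ |
| Theorem 4.2 | $\ell_2$-powers of any $E$ | exact | (1) | $K\,\mathsf N_E(C\varepsilon/G)$ |
| Theorem 5.1 | operator norm | exact | (1) | $Km\min\{G^2/\varepsilon^2,\,n/\log n\}$ |
| Theorem 5.1 | operator norm | stochastic | (1) | $KmG^2/\varepsilon^2$ |

**Remark 2.1 (Borrowed ideas).** A clipped, shifted median, with progress measured by an average of clipped coordinates, is the central device of [Kor26]. Both of our locks use versions of it. Offsets and hidden directions go back to [NY83, CDHS20], hidden paths to [Vav93, BM20], and Bernoulli masking to [ACD+23]. The link between regret and martingales is developed in [SST11, RST15], building on [Pis75]. Markov convexity [LNP09] motivates our multiscale path and the algorithm of Theorem 4.3.

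## 3 A Unified Framework for Lower Bounds

Write $D_vf$ for the derivative along $v$. A Lipschitz function $f$ is *$\kappa$-steep at $x$ along $v$* if $\|v\|\le1$ and

$$D_vf(x')\le-\kappa+\|x'-x\|/\kappa\quad\text{for almost every }x'.$$

If $f$ is $C^1$, taking expectations shows that $x$ is not $(\kappa^2/3,\kappa/3)$-stationary. This does not use $\mathbb EY=x$, so our lower bounds also cover Goldstein stationarity.

To prove steepness with an absolute constant, it suffices to check two bounds: $D_vf\le-c$ within a constant distance of $x$, and $D_vf(x')\le C(1+\|x'-x\|)$ everywhere.

A lock is a bounded random function $h_k$ with a gate $q_k$. Until the gate opens, the lock supplies a descent direction, and opening the gate takes many queries.

**Definition 3.1.** A family of $H$ locks on $E$ consists of a deterministic $b:E\to[0,\infty)$ with $b(0)=0$ and independent random pairs $(h_k,q_k)$, $k\in[H]$. Here $h_k:E\to[-1,1]$ and $q_k:E\to[0,1]$. The family is *$(N,\Gamma)$-admissible* if the following hold with an absolute constant $\kappa>0$ and some $\nu>0$.

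- (a) *(Regularity)* The functions $b$ and $h_k$ are $\Gamma$-Lipschitz, and $q_k$ is $1/\kappa$-Lipschitz.
- (b) *(Descent)* If $q_k(x)<1$, then $b+h_k$ is $\kappa$-steep at $x$ along some $v$. For this $v$, every $j$ and almost every $x'$, both $D_vb(x')$ and $D_vh_j(x')$ are at most $(1+\|x'-x\|)/\kappa$.
- (c) *(Hardness)* Suppose an algorithm makes $N$ queries, each answered by the restriction of $h_k$ to the $\nu$-ball around the query. With probability at least $3/4$, the gate $q_k$ vanishes on all $N$ balls.

The next theorem shows that the costs of admissible locks add. It is proved in Appendix A.

**Theorem 3.2 (Direct sum).** Suppose $E$ carries an $(N,\Gamma)$-admissible family of $H\ge8$ locks, and let $\rho,\varepsilon>0$. For some $d\le C\log^6(HN)$ there is a random $C^\infty$ function $f$ on $E\oplus_2\mathbb R^d$ with

$$\mathrm{Lip}(f)\le C\varepsilon\big(\Gamma+\sqrt{\log H}\big),\qquad f(0)-\inf f\le CH\rho\varepsilon,$$

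on which every algorithm making at most $HN/8$ queries outputs a $(\rho,\varepsilon)$-stationary point with probability at most $3/5$.

The objective is a valley along a hidden curve in $\mathbb R^d$, and each lock guards the next piece of the curve. The curve turns unpredictably at every dyadic scale, which prevents an algorithm from skipping ahead. The scales are orthogonal, so together they cost only $\sqrt{\log H}$ in the Lipschitz constant.

**Remark 3.3 (Changing the space).** Let $S:E^*\to E_1^*$ be linear with $c\|g\|_*\le\|Sg\|_*\le C\|g\|_*$. The function $f\circ S^*$ has gradient $S\nabla f(S^*x)$. The map $S^*$ sends its $(\rho,\varepsilon)$-stationary points to $(C\rho,\varepsilon/c)$-stationary points of $f$. Lower bounds therefore pass from $E$ to $E_1$ with a change of constants.

## 4 Two Constructions of Locks

### 4.1 Martingale Locks: A Converse for Every Norm

A near-optimal adversary in the online game is a martingale. We place many independent runs of it side by side, so that each time step becomes a linear functional on $\ell_2^M(E)$. A future step is then almost orthogonal to any query.

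Each step can reveal earlier ones, so the steps must be disclosed in order. A median does not ensure this, and we replace it by a minimum that may discard coordinates at a price. The proofs are in Appendix B.

**Proposition 4.1.** For all $E$, $N$ and $H$, some power $\ell_2^M(E)$ carries a $(\lceil N/16\rceil,\,4N/V_N(E))$-admissible family of $H$ locks.

**Theorem 4.2 (Converse of O2NC).** For every $E$, under (1),

$$cK\,\mathsf N_E(C\varepsilon/G)\ \le\ \sup_M\mathsf T(\ell_2^M(E))\ \le\ CK\,\mathsf N_E(c\varepsilon/G).$$

The upper bound holds even if the oracle returns only an unbiased gradient estimate of dual norm at most $G$.

Passing to powers changes the minimax regret by only a constant factor (Lemma B.1). Some enlargement of the space is necessary: for $E=\mathbb R$, a grid search needs only $O(K)$ function values.

The adversarial quantity $\mathsf N_E$ cannot be replaced by an i.i.d. sample complexity. To see this, let $E^*$ range over the finite-dimensional subspaces of James's nonreflexive space of type 2 [Jam78]. On all their powers, $O(\gamma^{-2})$ independent samples estimate a mean gradient to relative accuracy $\gamma$. Yet $\mathsf N_E(\gamma)$ is unbounded for a fixed small $\gamma$ [Pis75], and so the optimization complexity is unbounded too.

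The next result, proved in Appendix D, explains the upper limit on $K$.

**Theorem 4.3 (Beyond the range).** Let $\varepsilon\le G$ and let $r\ge1$ be an integer. If $\log_2K\ge r\,\mathsf N_E(c\varepsilon/(rG))$, then

$$\sup_M\mathsf T(\ell_2^M(E))\le C\,(7/8)^r\,K\,\mathsf N_E(c\varepsilon/G).$$

In Euclidean spaces $\mathsf N_E(\gamma)\asymp\gamma^{-2}$, so the saving over O2NC is a factor $\exp(-c(\varepsilon^2G^{-2}\log K)^{1/3})$. Thus Theorem 4.2 fails there whenever $\varepsilon^2G^{-2}\log K\to\infty$.

### 4.2 Median Locks: Hardness in Few Dimensions

Martingale locks need a very large dimension. For matrices we use a smaller construction.

Let $Z_{m,w}$ consist of $m$ rows, each made of $w$ groups $x_t\in\mathbb R^{d_1}$, where $d_1=\lceil C\log(2mw)\rceil$. Give it the norm

$$\|x\|=\max_{\text{rows}}\Big(\frac1w\sum_{t\in\text{row}}|x_t|^2\Big)^{1/2}.$$

We hide one direction in each group. A query reveals one of these directions and logarithmically many further bits.

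**Proposition 4.4.** For every $H$, the space $Z_{m,w}$ carries a $(\lceil mw/1000\rceil,\,16\sqrt w)$-admissible family of $H$ locks.

The proof is in Appendix C.1. The cost of the lock grows with $m$ while its Lipschitz constant does not.

## 5 Application: Optimal Rates for Matrix Optimizers

Equip $\mathbb R^{m\times n}$ with the operator norm, so that $\|\cdot\|_*$ is the nuclear norm. In the stochastic model $f=\mathbb E_\zeta\,\ell(\cdot;\zeta)$, and a query returns the value and the gradient $\mathbf G$ of a fresh sample.

**Theorem 5.1.** Assume (1), $m\le n$ and $n\ge C\log^6(Kn)$.

- (a) Under $\mathbb E\|\mathbf G\|_*^2\le G^2$, the stochastic query complexity is
$$\Theta\Big(\frac{mG^2\Delta}{\rho\varepsilon^3}\Big).$$
With exact values and gradients and $\|\nabla f\|_*\le G$, at least $cKm\min\{G^2/\varepsilon^2,\,n/\log n\}$ queries are necessary.
- (b) Fix any $m\times m$ matrix $\mathbf Q\succeq0$, and take $G=\|\mathbf Q\|_*$ in (1). Under $\mathbb E[\mathbf G\mathbf G^\top]\preceq\mathbf Q^2$, every algorithm needs at least
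$$c\,\frac{\|\mathbf Q\|_*^2\Delta}{\rho\varepsilon^3}$$
stochastic queries. With exact values and gradients and $\nabla f\,\nabla f^\top\preceq\mathbf Q^2$, it needs at least $cK\min\{\|\mathbf Q\|_*^2/\varepsilon^2,\,n/\log n\}$.

The proof is in Appendix C.2. Part (b) matches the guarantee for Leon in [JMMM26, Kov26], separately for every spectrum of $\mathbf Q$. Part (a) shows that no modification of Muon can have a dimension-free guarantee for functions that are Lipschitz in the operator norm, even without noise.

## 6 Conclusion

On the powers of any normed space, and throughout the range (1), running an optimal online learner inside O2NC is an optimal method for nonsmooth nonconvex optimization. For the operator norm, the corresponding lower bounds already hold for a single square matrix.

Two cases remain open here. We have not determined the exact-gradient complexity for matrices when $G^2/\varepsilon^2$ exceeds $n/\log n$. We also do not know the best saving possible in Theorem 4.3.

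## Appendix A. Proof of Theorem 3.2

We use a large constant $A$ and small constants $s_0,\theta,\eta_0$, chosen in this order. In A.1–A.3, the symbols $c$, $C$ and $O(\cdot)$ do not depend on these four. Derivative identities hold almost everywhere. We write $[a]_\tau$ for $a$ clipped to $[-\tau,\tau]$.

### A.1 The Hidden Curve

Put $\Lambda^2=1+\lfloor\log_2H\rfloor$. A *key* is a pair of integers $J=(\ell,i)$ with $0\le\ell<\Lambda^2$ and $i\ge1$. Its start time is $t_J=i2^\ell$.

Let $\zeta(t)=\sin^2(\pi t/8)$ on $[0,8]$ and $\zeta=0$ elsewhere. Define

$$\beta_\ell^2=2^\ell+4^\ell/\Lambda^2,\qquad \alpha_J(s)=\beta_\ell\,\zeta\big(2^{-\ell}(s-t_J)\big).$$

Let $\mathcal Y$ be the orthogonal sum of $8\Lambda^2$ *slots*, each a copy of $\mathbb R^{d_0}$, with $d_0$ fixed in A.4. Key $J$ receives an independent uniform unit vector $v_J$ in the slot $\sigma(J)=(\ell,\,i\bmod8)$.

Call $J$ *active* at $s$ if $\alpha_J(s)>0$. Active keys occupy distinct slots, so their vectors are orthonormal. For integers $k\ge0$, set

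$$z=\sum_J\alpha_Jv_J,\qquad z_{>k}=\sum_{t_J>k}\alpha_Jv_J,\qquad D_k=|z_{>k}|^2.$$

**Lemma A.1.**

- (i) Every subsum of $z$ is $C^1$ and $C$-Lipschitz, and $|\langle z_{>k}(s),\dot z(s')-\dot z(s)\rangle|\le C|s'-s|$.
- (ii) $D_k=0$ on $(-\infty,k+1]$, and $\dot D_k=2\langle z_{>k},\dot z\rangle\ge0$.
- (iii) If $k+\frac32\le s\le H+1$, then $\dot D_k(s)\ge c\big(1+\sqrt{D_k(s)}/\Lambda\big)$.

*Proof.* The level-$\ell$ part of any subsum has norm at most $C\beta_\ell$. Its first and second derivatives are at most $C\beta_\ell2^{-\ell}$ and $C\beta_\ell4^{-\ell}$. Levels are orthogonal and $\sum_\ell\beta_\ell^24^{-\ell}\le3$, which gives (i).

Let $k_\ell$ be the least multiple of $2^\ell$ exceeding $k$, and let $B(t)=\sum_{i\ge0}\zeta^2(t-i)$. Then

$$D_k(s)=\sum_\ell\beta_\ell^2\,B\big(2^{-\ell}(s-k_\ell)\big).$$

The function $\zeta^2$ increases up to $4$ and decreases afterwards, and $\sum_{i\in\mathbb Z}\zeta^2(t-i)=3$. For $t\le4$ this gives $B'(t)\ge(\zeta^2)'(t)\ge0$. For $t>4$ it gives $B'(t)=-\sum_{i<0}(\zeta^2)'(t-i)\ge0$. This proves (ii).

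For (iii), put $t=s-k$ and choose $\ell$ with $\frac32 2^\ell\le t<3\cdot2^\ell$. This level exists because $t\le H+1$. Then $2^{-\ell}(s-k_\ell)\in[\frac12,3]$, where $B'\ge c$. Hence $\dot D_k\ge c(1+t/\Lambda^2)$. On the other hand, $B(u)\le C\min\{1,u_+^4\}$ gives $D_k\le C(t+t^2/\Lambda^2)$. Therefore $\sqrt{D_k}/\Lambda\le C(1+t/\Lambda^2)$. ∎

### A.2 The Objective

Put $\eta=\eta_0/\Lambda^3$. At a point $p=(s,y,x)\in\mathbb R\oplus_2\mathcal Y\oplus_2E$, define

$$r=y-z(s),\qquad R=\sqrt{1+|r|^2/\Lambda^2},\qquad a_J=\langle y,v_J\rangle.$$

We would like to penalize $R$, but its gradient reveals the keys. We therefore hide each key until the query shows that it has been reached. For each slot $\sigma$, let

$$\hat r_\sigma=\min\big\{2|r_\sigma|+\eta,\ \max(|y_\sigma|,|z_\sigma(s)|)\big\},\qquad \hat R=\sqrt{1+|\hat r|^2/\Lambda^2}\le3R.$$

The following quantities measure the evidence that a key with start time at least $k$ is known:

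$$\pi_J=(\alpha_J-\hat r_{\sigma(J)})_+,\qquad \Pi_k=\Big(\sum_{t_J\ge k}\pi_J^2\Big)^{1/2}\quad(k\ge1),\qquad\Pi_0=\infty.$$

For $k\in[H]$, let $\lambda_k:\mathbb R\to[0,1]$ be $10$-Lipschitz, equal to $1$ on $[k-0.1,k+0.6]$, and zero outside $[k-0.2,k+0.7]$. Read $\lambda_kq_k$ as zero for $k>H$. Set

$$\Theta_k=\max\big\{\Pi_k,\ \min(\Pi_{k-1},\lambda_k(s)q_k(x))\big\},\qquad\tau_J=\eta\,(\theta\hat R-\Theta_{t_J})_+,$$

$$\mathcal E=\sum_J\alpha_J\,[a_J]_{\tau_J},\qquad\tilde R=\sqrt{1+(|r|^2+2\mathcal E)/\Lambda^2}.$$

The objective is

$$F(p)=20|s-H|+A\Lambda^2\tilde R+b(x)+\sum_{k=1}^H\lambda_k(s)h_k(x).$$

Call $J$ *masked* at $p$ if $|a_J|<\tau_J$. Masked inner products cancel in

$$|r|^2+2\mathcal E=|y|^2-2\sum_J\alpha_J\big(a_J-[a_J]_{\tau_J}\big)+\sum_J\alpha_J^2. \tag{2}$$

This expression is nonnegative, so $\tilde R\ge1$ and $F(0)-\inf F\le20H+1$.

By Lemma A.1(i) and regularity, the functions $R$, $\hat R$ and $\Theta_k$ are $C$-Lipschitz. Thus $\tau_J$ is $C\eta$-Lipschitz, and $\tau_J\le3\eta R$. If $\tau_J>0$, then $\pi_J<\theta\hat R$, and so $\alpha_J\le\pi_J+\hat r_{\sigma(J)}\le6\Lambda R$. Summing over the at most $8\Lambda^2$ active keys gives $|\mathcal E|\le C\eta_0R^2$, together with

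$$0.9R\le\tilde R\le1.1R,\qquad\nabla\mathcal E=\sum_{J\text{ masked}}\alpha_Jv_J+O(\eta_0R). \tag{3}$$

Here the gradient is taken in all variables. An active masked key has $\alpha_J\le|\langle r,v_J\rangle|+\tau_J$, so the sum in (3) has norm at most $C\Lambda R$. Since

$$\nabla(\Lambda^2\tilde R)=\tilde R^{-1}\,\nabla\big(\tfrac12|r|^2+\mathcal E\big),$$

the function $F$ is $C(A\Lambda+\Gamma)$-Lipschitz.

### A.3 No Early Stationary Points

**Lemma A.2.** If $\Pi_{H-1}(p)=0$, then $F$ is $\kappa'$-steep at $p$ along some direction, for an absolute $\kappa'>0$.

*Proof.* Unprimed quantities are evaluated at $p$ and primed ones at $p'$. Put $\delta=\|p'-p\|$. Call $p'$ *near* if $\delta\le c\theta$ for a sufficiently small $c$. For near $p'$ we have $\tilde R'\le2R$.

Call a key *free* if $\Theta_{t_J}\ge4\theta R$. Since $\hat R\le3R$, a free key has $\tau_J'=0$ at near points and is not masked there. Call an active key *on* if it is free or $a_J\ge\alpha_J/2$. Call it *off* otherwise.

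Form $e$ from $r$ by replacing the coefficient $a_J-\alpha_J$ of each off key by $-|a_J|$. This keeps the sign of the coefficient and does not increase its size. We have

$$|e|=\Big|y-\sum_{J\text{ on}}\alpha_Jv_J\Big|,$$

and $|\langle e,v_J\rangle|\le|a_J|$ for each active key that is not free.

**Case 1: $|e|\ge\theta R$.** Let $\mathcal D$ be the set of keys active at $p$ and masked at $p'$. Let $P$ be the orthogonal projection that annihilates their vectors. Then

$$\Big(\sum_{J\in\mathcal D}a_J^2\Big)^{1/2}\le\delta+C\eta_0R'. \tag{4}$$

By Lemma A.1(i) and the identity $\alpha_J=a_J-\langle r,v_J\rangle$ for active keys,

$$r'+\sum_{J\text{ masked at }p'}\alpha_J'v_J=r+\sum_{J\in\mathcal D}\alpha_Jv_J+O(\delta)=Pr+O(\delta+\eta_0R').$$

Comparing coefficients gives $\langle Pr,e\rangle\ge|Pe|^2$. Along $v=-e/|e|$, (3) therefore yields

$$D_vF(p')\le-\frac{A\,|Pe|^2}{\tilde R'\,|e|}+CA(\delta+\eta_0).$$

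The first term is never positive. For near $p'$, no key in $\mathcal D$ is free, so (4) gives $|e-Pe|\le|e|/2$. The first term is then at most $-A\theta/8$, and $D_vF(p')\le-A\theta/16$.

**Case 2: $|e|<\theta R$.** Let $k\ge0$ be the largest integer with $\Pi_k\ge4\theta R$. Then $k\le H-2$, and all keys with $t_J\le k$ are free. An on key satisfies $\alpha_J\le\pi_J+2|e_{\sigma(J)}|+\eta$. Hence

$$\Big(\sum_{J\text{ on},\ t_J>k}\alpha_J^2\Big)^{1/2}\le\Pi_{k+1}+2|e|+C\eta_0\le7\theta R. \tag{5}$$

It follows that $|r+z_{>k}|\le8\theta R$, and so

$$R\le2\big(1+\sqrt{D_k}/\Lambda\big). \tag{6}$$

Lemma A.1 gives $-\langle r',\dot z(s')\rangle=\frac12\dot D_k(s)+O(\theta R+\delta)$. The locks contribute at most $10$ in absolute value to $\partial_sF$. Using (3) and $R\le R'+C\delta$, we obtain

$$\Big|\partial_sF(p')-20\,\mathrm{sign}(s'-H)-\frac{A\dot D_k(s)}{2\tilde R'}\Big|\le11+CA\delta. \tag{7}$$

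There are three subcases.

*(2a) $s\ge k+\frac32$.* If $s\le H+1$, then (6) and Lemma A.1(iii) give $\dot D_k\ge cR$. For large $A$, the fraction in (7) is then at least $40$ at near points. If $s>H+1$, the sign in (7) is positive at near points. In both situations $\partial_sF(p')\ge8$ at near points, and $\partial_sF(p')\ge-31-CA\delta$ everywhere. So $F$ is steep in the direction of decreasing $s$.

*(2b) $s\le k+1+s_0$.* Here $\dot D_k\le Cs_0$, so the fraction in (7) is at most $1$. Also $s\le H-\frac12$. Thus $\partial_sF(p')\le-7$ at near points, and $\partial_sF(p')\le32+CA\delta$ everywhere. So $F$ is steep in the direction of increasing $s$.

*(2c) $k+1+s_0<s<k+\frac32$.* By (6), $R\le C$. The key $J=(0,k+1)$ has $\alpha_J\ge\zeta(s_0)>7\theta R$. By (5) it is off, and hence not free. Since $\Pi_k\ge4\theta R$ and $\lambda_{k+1}(s)=1$, this forces $q_{k+1}(x)<4\theta R\le1$.

Take the direction $v\in E$ supplied by the descent property of lock $k+1$. By (3),

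$$D_vF(p')=D_vb(x')+\sum_j\lambda_j(s')D_vh_j(x')+O(A\eta_0).$$

At near points the sum equals $D_vh_{k+1}(x')$, so $D_vF(p')\le-\kappa/2$. Everywhere, $D_vF(p')\le C(1+\delta)$. ∎

### A.4 The Query Bound

Take $\nu$ sufficiently small, and answer each query with the restriction of $F$ to its $\nu$-ball. Fix the algorithm's random seed and count its output as a final query. There are then at most $HN/4$ queries.

A query *visits* lock $k$ if $s\in[k-0.24,k+0.74]$. It visits at most one lock, and its answer involves no other lock. A visit *opens* the lock if $q_k$ does not vanish identically on the $\nu$-ball around $x$.

**Opening the locks is expensive.** Condition on all keys and on all locks other than $k$. Until lock $k$ opens, the answers can be computed from local restrictions of $h_k$. By hardness, it opens within its first $N$ visits with probability at most $1/4$.

At most $H/4$ locks receive more than $N$ visits. Opening all of the locks $1,\dots,H-1$ therefore requires at least $H/2$ early openings. By Markov's inequality, this has probability at most $1/2$.

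**No lock can be skipped.** Condition on the locks. Let $k_i$ be the largest $k$ such that queries $1,\dots,i$ open all of the locks $1,\dots,k$. Call $J$ *hidden* at step $i$ if $t_J>k_i$. Suppose every hidden key that is active somewhere on the $i$th ball satisfies, at the query,

$$|a_J|\le\frac{\eta\theta}{2\Lambda}\,|y_{\sigma(J)}|. \tag{8}$$

Then $2|y_{\sigma(J)}-\alpha v_J|\ge\max(|y_{\sigma(J)}|,\alpha)$ for all $\alpha\ge0$. For $\nu\le\eta\theta/5$, the following hold in turn throughout the ball.

1. Each active hidden key has $\hat r_{\sigma(J)}=\max(|y_{\sigma(J)}|,\alpha_J)$, and so $\pi_J=0$.
2. $\Theta_k=0$ for all $k>k_i$, because lock $k_i+1$ has not been opened.
3. Each active hidden key has $\tau_J=\eta\theta\hat R\ge\frac{\eta\theta}2(1+|y_{\sigma(J)}|/\Lambda)>|a_J|$.

By (2), the answer is then given by a formula that contains no hidden vector.

Consider the simulated run that always answers by this formula. In that run the hidden vectors remain independent and uniform given the history. Each instance of (8) thus fails with probability at most $2\exp(-d_0\eta^2\theta^2/(8\Lambda^2))$. There are at most $16\Lambda^2$ instances per query. Take $d_0=\lceil C\Lambda^8\log(HN)\rceil$. With probability at least $9/10$, no instance fails and the two runs coincide.

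Consequently, with probability at least $2/5$, the output has $\Pi_{H-1}=0$. By Lemma A.2, $F$ is steep there.

**Smoothing and scaling.** Convolve $F$ with a smooth probability density supported in the $\nu/2$-ball, and call the result $\bar F$. Our answers determine the value and all derivatives of $\bar F$ at each query. For small $\nu$, steepness persists with constant $\kappa'/2$ and the initial gap is at most $20H+2$.

The output is therefore not $(\rho_0,\varepsilon_0)$-stationary for $\bar F$, for absolute $\rho_0,\varepsilon_0$. The function

$$f(p)=\frac{\rho\varepsilon}{\rho_0\varepsilon_0}\,\bar F(\rho_0p/\rho)$$

has the stated properties, with $d=1+8\Lambda^2d_0$. ∎

## Appendix B. Proofs for Martingale Locks

### B.1 Regret and Martingales

A dyadic martingale has increments $\omega_tg_t(\omega_1,\dots,\omega_{t-1})$, where the $\omega_t$ are independent signs. Let $W_N(E)$ be the maximum of $\mathbb E\|\sum_{t\le N}\omega_tg_t\|_*$ subject to $\|g_t\|_*\le1$. We use

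$$\tfrac12\sqrt N\le W_N(E)\le V_N(E)\le2W_N(E).$$

The first inequality is Khintchine's. The second holds because a martingale is a valid adversary. The third is the sequential Rademacher bound of [RST15].

**Lemma B.1.** Every dyadic martingale in $E^*$ satisfies

$$\mathbb E\Big\|\sum_{t\le N}\omega_tg_t\Big\|_*^2\le C\,\frac{W_N(E)^2}{N}\;\mathbb E\sum_{t\le N}\|g_t\|_*^2.$$

Consequently $V_N(\ell_2^M(E))\le CV_N(E)$ for every $M$.

*Proof.* Write $W=W_N(E)$, $\alpha=W/\sqrt N\ge\frac12$ and $S^2=\sum_t\|g_t\|_*^2$.

Suppose first that $S^2\le N$ on every path. Put $n_t=\max(1,\lceil\|g_t\|_*\rceil)$. Realize step $t$ as a random walk with steps $\pm g_t/n_t$, stopped on reaching $\pm g_t$. Its expected duration is $n_t^2$, so the total expected duration is at most $4N$. Cutting the walk into stretches of $N$ steps gives $\mathbb E\|\sum\omega_tg_t\|_*\le5W$. By homogeneity, a pathwise bound $S\le\lambda$ gives expected norm at most $5\alpha\lambda$.

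We now use the good-$\lambda$ method [Bur73]. Let $U$ be the largest norm of a partial sum, and put $\delta=1/80$. Keep only the increments that come after the norm first exceeds $\lambda$ and that satisfy $\sum_{i\le t}\|g_i\|_*^2\le(\delta\lambda/\alpha)^2$. This selection is predictable.

On the event $\{U>2\lambda,\ \alpha S\le\delta\lambda\}$, the selected martingale reaches norm $\lambda/2$. The first paragraph and Doob's inequality, applied conditionally at the starting time, give

$$\mathbb P(U>2\lambda)\le10\delta\,\mathbb P(U>\lambda)+\mathbb P(\alpha S>\delta\lambda).$$

Integrating against $2\lambda\,d\lambda$ yields $\mathbb EU^2\le C\alpha^2\,\mathbb ES^2$. Summing this over the $M$ components proves the last assertion. ∎

### B.2 Proof of Proposition 4.1

**The functionals.** Let $d_1,\dots,d_N$ be the increments of a martingale attaining $W=W_N(E)$, and set $d_t=0$ for other $t$. Let $\bar u$ be a unit vector norming $\sum_td_t$. Draw $j$ uniformly from $\{-N+1,\dots,N\}$ and put $\xi_t=d_{t+j}$ for $t\in[N]$. The $\xi_t$ are martingale differences, and for every $t$,

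$$\mathbb E\langle\xi_t,\bar u\rangle=\gamma:=W/(2N).$$

Take $M$ independent copies $(\xi^l,\bar u^l)$. On $X=E^M$ with norm $(\frac1M\sum_l\|x^l\|^2)^{1/2}$, define

$$a_t(x)=\frac1{\gamma M}\sum_l\langle\xi_t^l,x^l\rangle,\qquad u=(\bar u^l)_l.$$

Each $a_t$ is $1/\gamma$-Lipschitz, and $\|u\|=1$. For large $M$, with probability at least $7/8$,

$$a_t(u)\ge\tfrac12\ \text{ for all }t,\qquad\frac1N\sum_t|a_t(x)|\le C\|x\|\ \text{ for all }x. \tag{9}$$

The first claim is the law of large numbers. For the second, Cauchy–Schwarz bounds the left side by

$$\frac{\|x\|}{\gamma N}\,\max_{\pm}\Big(\frac1M\sum_l\Big\|\sum_t\pm\xi_t^l\Big\|_*^2\Big)^{1/2}.$$

There are finitely many sign patterns. For each, Lemma B.1 bounds the limit of the inner average by $CW^2$.

**An ordered statistic.** For $a\in\mathbb R^N$, define

$$\varphi(a)=\max_{|S|\le N/2}\Big[\min_{t\notin S}\Big(a_t+\frac tN\Big)-\frac{2|S|}N\Big],\qquad\mu(a)=\frac1N\sum_t\min(|a_t|,1).$$

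We need three facts.

1. Almost everywhere, $\varphi$ is locally a single coordinate $a_t$ plus a constant in $[-1,1]$.
2. If $\mu(a)<\frac12$, then $|\varphi(a)|\le2$. Indeed, more than half of the coordinates lie in $(-1,1)$. Every $S$ leaves one of them, and one allowed $S$ removes all the others.
3. If $i-1<N/2$ and $|a_t|\le1/(16N)$ for all $t\ge i$, then $\varphi(a)$ is a fixed function of $a_1,\dots,a_i$.

To prove fact 3, take any $S$ and let $i+j$ be the least index at least $i$ outside $S$. Replace $S$ by $S\cap[i-1]$. This lowers the minimum by at most $2j/N$ and lowers the penalty by at least $2j/N$. So we may restrict to $S\subseteq[i-1]$. For such $S$, the minimum over $t\ge i$ is attained at $t=i$.

**The locks.** Work on the $\ell_2$-sum of $H$ copies of $X$, which is isometric to $\ell_2^{MH}(E)$. Use an independent system $(a^k,u^k)$ on the $k$th copy. Put $\varrho=100/\gamma$. Let $\chi$ equal $1$ on $[0,2\varrho]$, vanish beyond $3\varrho$, and be linear in between. Define

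$$b(x)=\tfrac1{12}\|x\|,\qquad h_k(x)=-\chi(\|x\|)\big[\tfrac13\varphi(a^k(x))\big]_1,\qquad q_k(x)=\chi(\|x\|)\big[(8\mu(a^k(x))-1)_+\big]_1.$$

If (9) fails for system $k$, set $h_k=0$ and $q_k=1$ instead.

**Regularity.** The functions $b$ and $h_k$ are $1/\gamma$-Lipschitz, and $1/\gamma\le4N/V_N(E)$. By (9), $q_k$ is $C$-Lipschitz.

**Descent.** Write $\delta=\|x'-x\|$. Suppose $\|x\|\le\varrho$ and $q_k(x)<1$. Then $\mu(a^k(x))<\frac14$, so $\mu(a^k(x'))<\frac12$ for $\delta\le c$. At such points, facts 1 and 2 give $D_{u^k}(b+h_k)\le\frac1{12}-\frac16$. Everywhere, $D_{u^k}b\le\frac1{12}$ and $D_{u^k}h_j\le1/\varrho$ for all $j$.

If $\|x\|>\varrho$, take $v=-x/\|x\|$. Then $D_vb(x')\le\frac1{12}(-1+2\delta/\varrho)$. Wherever the clipped factor in $h_j$ has nonzero gradient, its active coordinate satisfies $|a_t^j(x')|\le4$, and hence $|a_t^j(x)|\le4+\delta/\gamma$. So for all $j$,

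$$D_vh_j(x')\le\frac1\varrho+\frac{4+\delta/\gamma}{3\varrho}\le\frac1{40}+\delta.$$

These bounds give property (b).

**Hardness.** Queries of norm greater than $3\varrho+1$ see only zeros. Consider the simulated run that answers any other $i$th query by the formula in fact 3. Its $i$th query $x$ depends only on the $\xi_t^l$ with $t<i$. Given these, each $a_t(x)$ with $t\ge i$ is a sum of independent centered terms, with variance at most $(3\varrho+1)^2/(\gamma^2M)$.

For large $M$, all these values are at most $1/(32N)$ in size, with probability at least $7/8$. Take $\nu=\gamma/(32N)$, so that fact 3 applies on every ball. If (9) also holds, the simulated and real runs agree. For $i\le\lceil N/16\rceil$, we have $\mu\le\frac{i-1}N+\frac1{16N}\le\frac18$ on the $i$th ball, so the gate vanishes there. ∎

### B.3 Proof of Theorem 4.2

**Lower bound.** Let $\gamma_0=C\varepsilon/G$, which is less than $1$ by (1). Put $N=\mathsf N_E(\gamma_0)-1$. Since $V_1=1$, we have $N\ge1$, and by minimality $V_N>\gamma_0N$.

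Apply Proposition 4.1 and Theorem 3.2 with $H=\lfloor cK\rfloor$ and $\Gamma=4/\gamma_0$. For suitable constants, the gap is at most $\Delta$ and, by (1), the Lipschitz constant is at most $G$. Euclidean space $\mathbb R^d$ embeds isometrically in $\ell_2^d(E^*)$. Remark 3.3 therefore moves the instance to a power of $E$.

**Upper bound.** We recall the argument of [CMO23]. Let $X=\ell_2^M(E)$ and $N=\mathsf N_E(c\varepsilon/G)$. By Lemma B.1, $GV_N(X)/N\le\varepsilon/20$.

An *epoch* consists of $N$ steps $\rho u_t/N$ chosen by an optimal learner. The learner receives $g_t/G$, where $g_t$ is the oracle's gradient at a uniformly random point of step $t$. With $\bar g=\frac1N\sum_tg_t$,

$$\frac\rho N\sum_t\langle g_t,u_t\rangle\le-\rho\|\bar g\|_*+\frac{\rho\varepsilon}{20}. \tag{10}$$

The left side has the same expectation as the change in $f$. A uniformly chosen epoch among $\lceil20K\rceil$ therefore has $\mathbb E\|\bar g\|_*\le\varepsilon/10$.

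Any noise forms a martingale with increments at most $2G$. Replacing $\bar g$ by the average of the true gradients thus costs at most $2GV_N(X)/N\le\varepsilon/10$ in expectation. The query points of an epoch lie within $\rho$ of their mean. By Markov's inequality, that mean is $(\rho,\varepsilon)$-stationary with probability at least $4/5$. ∎

## Appendix C. Proofs for Matrices

### C.1 Proof of Proposition 4.4

Put $N=mw$. Independently for each lock, draw uniform unit vectors $u_t\in\mathbb R^{d_1}$ and uniform offsets $\xi_t\in[0,1]$ for $t\in[N]$.

Let $\psi$ be the Huber function on $\mathbb R^{d_1}$, with $\psi(0)=0$ and gradient $\hat x_t=x_t/\max(1,|x_t|)$. Let "med" denote the $\lceil N/2\rceil$th smallest value. Define

$$b(x)=\frac{16}N\sum_t\psi(x_t),\qquad h(x)=-\Big[\tfrac13\operatorname*{med}_t\big(\langle u_t,x_t\rangle+\xi_t\big)\Big]_1,$$

$$\omega(x)=\frac1N\sum_t\langle u_t,\hat x_t\rangle,\qquad q(x)=\big[(200\,\omega(x)-1)_+\big]_1.$$

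**Regularity.** This follows from $|x_t|\le\sqrt w\,\|x\|$ and $\frac1N\sum_t|x_t|\le\|x\|$.

**Descent.** We use only directions with $|v_t|\le1$ for all $t$. They have $\|v\|\le1$ and $|D_vb|\le16$, and every lock has $|D_vh|\le\frac13$. Also, $D_vb$ is $16$-Lipschitz.

If $\frac1N\sum_t|\hat x_t|^2\ge\frac1{16}$, take $v=-\hat x$. Then $D_v(b+h)(x')\le-\frac23+16\|x'-x\|$.

Otherwise $\frac1N\sum_t|\hat x_t|<\frac14$. For $\|x'-x\|\le\frac14$, more than half of the groups then have $|x_t'|<1$. The median lies in $(-1,2)$, so $D_uh(x')=-\frac13$. If $q(x)<1$, then $D_ub(x)=16\,\omega(x)<0.16$. Hence $b+h$ is steep along $u$.

**Hardness.** Let $T=\lceil N/1000\rceil$. At each query, reveal $(u_t,\xi_t)$ for an index $t$ attaining the median. Also reveal the number $j$ of still unrevealed indices whose values lie below the median. Call $(t,j)$ the *label* of the query. There are at most $N^2$ labels.

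Suppose no unrevealed value is within $2\sqrt w\,\nu$ of the median. Then on the $\nu$-ball, the median is the $(\lceil N/2\rceil-j)$th smallest revealed value. The revealed data therefore determine the answer.

Fix one of the at most $N^{2T}$ label sequences, and run the algorithm with answers computed in this way. Its $i$th query depends on the data of at most $i-1\le N/1000$ fixed groups. Two estimates follow.

- The revealed groups contribute at most $1/1000$ to $\omega$. The other terms $\langle u_t,\hat x_t\rangle$ are independent and sub-Gaussian with variance proxy $1/d_1$. Hence $\mathbb P(\omega>1/500)\le e^{-cNd_1}$.
- An unrevealed offset is independent of the query and of the value at the labelled index. Its value falls within $2\sqrt w\,\nu$ of that value with probability at most $4\sqrt w\,\nu$.

A union bound gives total failure probability at most

$$TN^{2T}\big(e^{-cNd_1}+4N\sqrt w\,\nu\big).$$

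This is at most $\frac14$ for our $d_1$ and sufficiently small $\nu$. Outside the failure event, induction shows that the real run equals the run for its own label sequence. Then $\omega\le1/200$ on every ball, so $q$ vanishes there. ∎

### C.2 Proof of Theorem 5.1

We first embed a sum of Euclidean norms into the nuclear norm. We use standard Gaussian concentration and net estimates [Ver18].

**Lemma C.1.** Let $m\le n$ and $1\le n_1\le cn$. There are matrices $\mathbf A_i\in\mathbb R^{n\times n_1}$, $i\in[m]$, with the following property. The matrix $S(g_1,\dots,g_m)$ with rows $(\mathbf A_ig_i)^\top$ always satisfies

$$c\sum_i|g_i|\le\|S(g_1,\dots,g_m)\|_*\le2\sum_i|g_i|,\qquad\|S(g,\dots,g)\|_{\rm op}\le6|g|.$$

*Proof.* Take independent $\mathcal N(0,1/n)$ entries. With high probability $\|\mathbf A_i\|_{\rm op}\le2$ for all $i$, which gives the upper bound on the nuclear norm. For a fixed unit $g$, we have $\|S(g,\dots,g)\|_{\rm op}\le3$ except with probability $e^{-n/2}$. A $\frac12$-net of size $5^{n_1}$ gives the operator-norm bound.

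For the lower bound, fix $k$ rows and a unit vector for each. The resulting $k\times n$ Gaussian matrix $\mathbf B$ has

$$\mathbb E\|\mathbf B\|_*\ge(\mathbb E\|\mathbf B\|_F)^2/\mathbb E\|\mathbf B\|_{\rm op}\ge k/4.$$

Its nuclear norm is $\sqrt{k/n}$-Lipschitz in the underlying standard Gaussians. Hence $\mathbb P(\|\mathbf B\|_*<k/8)\le e^{-kn/128}$.

Take a union bound over $k$, over row sets, and over a $\frac1{32}$-net for each vector. For each $k$ there are at most $(m\cdot65^{n_1})^k$ choices. With high probability, $\|\mathbf B\|_*\ge k/16$ for all row sets and all unit vectors. Since $\|\mathbf B\|_F^2\le4k$, at least $k/4096$ singular values of $\mathbf B$ are at least $1/32$.

Now order the rows so that $|g_1|\ge|g_2|\ge\cdots$. The first $k$ rows show that the $\lceil k/4096\rceil$th singular value of $S(g_1,\dots,g_m)$ is at least $|g_k|/32$. Summing over $k$ finishes the proof. ∎

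**Exact oracle, part (a).** Take $H=\lfloor cK\rfloor$ and $w=\lfloor c\min\{G^2/\varepsilon^2,\,n/\log n\}\rfloor\ge1$. Proposition 4.4 and Theorem 3.2 give a lower bound $cKmw$ on $Z_{m,w}\oplus_2\mathbb R^d$, with $d\le C\log^6(Kn)$.

The dual norm of $Z_{m,w}$ is $\sqrt w\sum_i|g_i|$, where $g_i$ is the $i$th row. Our assumptions allow $n_1=wd_1+d\le cn$. By Lemma C.1, the map

$$(g,g')\mapsto S\big((\sqrt w\,g_i,\ g'/m)_{i\le m}\big)$$

satisfies the hypothesis of Remark 3.3. This transfers the bound to $\mathbb R^{m\times n}$.

**Exact oracle, part (b).** After a rotation, $\mathbf Q=\mathrm{diag}(\mathsf q_1,\dots,\mathsf q_m)$. Apply the same construction with one row. The space $Z_{1,w}\oplus_2\mathbb R^d$ is Euclidean, and we can make the hard function $G/6$-Lipschitz. Transfer it by the map

$$g\mapsto G^{-1}\mathbf Q\,S(g,\dots,g)=S\big((\mathsf q_ig/G)_{i\le m}\big).$$

Since $\sum_i\mathsf q_i=G$, Remark 3.3 applies. The operator-norm bound in Lemma C.1 gives $\nabla f\,\nabla f^\top\preceq\mathbf Q^2$.

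**Stochastic lower bounds.** Put $\beta=\min\{1,\ \varepsilon^2n/(G^2\log n)\}$. Take the exact instance $f$ for $\sqrt\beta\,G$ in part (a), or for $\sqrt\beta\,\mathbf Q$ in part (b). The assumption on $n$ preserves (1).

Let $\ell(\cdot;\zeta)=\zeta f/\beta$ with $\zeta\sim\mathrm{Bernoulli}(\beta)$. This sample is unbiased and satisfies the required second-moment bound. Among $T$ queries, more than $20\beta T$ are informative with probability at most $1/20$.

The exact bound is $cKm\beta G^2/\varepsilon^2$ in part (a) and $cK\beta G^2/\varepsilon^2$ in part (b). If $20\beta T$ is below it, the success probability is at most $\frac35+\frac1{20}<\frac23$.

**Upper bound in part (a).** Run the epochs of B.3 with projected online gradient descent on the operator-norm ball. That ball has Frobenius radius $\sqrt m$. The expected regret and the expected nuclear norm of the summed noise are thus both at most $G\sqrt{mN}$. Take $N=\lceil CmG^2/\varepsilon^2\rceil$. ∎

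## Appendix D. Proof of Theorem 4.3

Work in $X=\ell_2^M(E)$. An *$(h,\ell)$-routine*, started at $x$, does one of two things. It finds a $(\rho,\varepsilon)$-stationary point and halts the whole algorithm, or it returns $v$ with $\|v\|\le\ell$ and $f(x+v)\le f(x)-h$.

**Base routine.** Run one epoch from B.3, and halt if $\|\bar g\|_*\le\varepsilon$. Otherwise the left side of (10) is at most $-\frac34\rho\varepsilon$. It differs from the change in $f$ by a martingale of variance at most $\rho^2G^2/N$. Moreover $N\ge100G^2/\varepsilon^2$, because $V_N\ge\sqrt N/2$.

By Chebyshev's inequality, with probability at least $1/2$ the epoch halts or decreases $f$ by $\rho\varepsilon/4$. Repeating from $x$ until this happens gives a $(\rho\varepsilon/4,\rho)$-routine of expected cost $O(N)$.

**Extrapolation.** Put $\eta=1/(2r)$ and $j=\mathsf N_E(c\varepsilon/(rG))$. Let $\mathcal B_0$ be an $(h,\ell)$-routine with $h/\ell\ge\varepsilon/8$. Define $\mathcal B_{i+1}$ at $x$ as follows.

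1. Obtain $v_1$ from $\mathcal B_i$ at $x$.
2. If $f(x+2v_1)\le f(x+v_1)-(1-\eta)2^ih$, return $2v_1$.
3. Otherwise obtain $v_2$ from $\mathcal B_i$ at $x+v_1$, and return $v_1+v_2$.

Let $\Psi_i(w)$ be the largest expected total length of an $i$-step dyadic martingale that starts at $w$ and stays in the unit ball of $X$. Pairing its increments with norming functionals gives $0\le\Psi_i\le W_i(X)$. By concatenation,

$$\Psi_{i+1}\big(\tfrac{w_1+w_2}2\big)\ge\tfrac12\big(\Psi_i(w_1)+\Psi_i(w_2)+\|w_1-w_2\|\big). \tag{11}$$

Suppose a completed run of $\mathcal B_i$ makes $\vartheta2^i$ calls to $\mathcal B_0$ and returns $v=2^i\ell w$. We claim that

$$f(x)-f(x+v)\ge(1-\eta+\eta\vartheta)\,2^ih,\qquad\Psi_i(w)\ge\frac{\eta\varepsilon}{8G}\,i\,\big(\vartheta-\tfrac34\big).$$

The first inequality follows directly by induction. For the second, only the case $\vartheta>\frac34$ needs proof. In that case step 3 was taken, and the two subruns have $\vartheta=(\vartheta_1+\vartheta_2)/2$ with $\vartheta_2\ge\frac12$.

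The failed test and the first inequality give $G\|v_1-v_2\|\ge\eta\vartheta_22^ih$. Hence $\|w_1-w_2\|\ge\eta\varepsilon/(16G)$, and (11) completes the induction.

By Lemma B.1 and the choice of $j$, we have $W_j(X)\le\eta\varepsilon j/(64G)$. Every completed run of $\mathcal B_j$ therefore has $\vartheta\le\frac78$. Thus $\mathcal B_j$ is a $((1-\eta)2^jh,\,2^j\ell)$-routine, and a completed run makes at most $B=\frac782^j$ calls and $2^j$ tests.

**Iteration.** Apply this construction $r$ times, starting from the base routine. Since $(1-\eta)^r\ge\frac12$, the condition $h/\ell\ge\varepsilon/8$ persists. A completed top-level run decreases $f$ by at least $2^{jr}\rho\varepsilon/8$.

Let $n_i$ and $n_i'$ bound the number of base calls and tests in a completed and in an interrupted run at stage $i$. Then

$$n_{i+1}\le Bn_i+2^j,\qquad n_{i+1}'\le2^j(n_i+1)+n_i'.$$

Both $n_r$ and $n_r'$ are therefore $O(B^r)$. There are at most $8K2^{-jr}+1$ top-level runs, and $2^{jr}\le K$. The expected number of queries is $O((7/8)^rKN)$, and Markov's inequality finishes the proof. ∎
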